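\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem*{ThmOne}{Theorem 1}
\newtheorem*{ThmTwo}{Theorem 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\soc}{\mathsf{soc}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\newcommand{\kk}{\mathsf k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\hP}{\widehat{\mathcal P}}
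\newcommand{\sh}[1]{\langle #1\rangle}

\title{Ideal lattices and finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16G70, 16G10}

\begin{document}

\begin{abstract}
We prove that finite representation type can be read off from the two-sided ideals of an artin algebra. Suppose that the ideal lattices of two basic artin algebras are isomorphic in a way which preserves products and lengths. If one algebra is of finite representation type, then so is the other, and they have the same valued Auslander-Reiten quiver. Conversely, this quiver determines the ideal lattice. No ground field is assumed, and the two algebras may have different characteristics. As an application, we reduce the finiteness problem for an arbitrary artin algebra to the same problem for an explicit ray category. This extends Bongartz's criterion, together with its polynomial-time algorithm, to all artin algebras, including algebras over imperfect fields and finite rings.
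\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an artin algebra and let $\md A$ be the category of finitely generated right $A$-modules. A basic problem is to recognise when $A$ is of finite representation type and, in that case, to find its Auslander-Reiten quiver $\Gamma(\md A)$. One approach uses the powers of the radical $\rad$ of $\md A$, and the degrees of irreducible morphisms defined from them by Liu (\cite{L92}). Chaio, Le Meur and Trepode (\cite{CLT11}) proved that an algebra over an algebraically closed field is of finite type exactly when the morphisms $I\to I/\soc I$, for $I$ indecomposable injective, have finite left degree. A version for artin algebras is due to Chaio and Liu (\cite{CL13}). These criteria involve finitely many morphisms, but they are expressed inside $\md A$. One would like a criterion expressed inside $A$.

Over an algebraically closed field such a criterion is provided by the theory of coverings and multiplicative bases (\cite{BG82,BrG83,BGRS85,Bo85}, see also \cite{GR92,Bo13b}). An algebra of finite type has a distributive lattice of ideals (\cite{J57}), and a distributive algebra determines a finite combinatorial object, its \emph{ray category}. The algebra is of finite type if and only if its ray category is, and then the two have the same Auslander-Reiten quiver. The type of a ray category is decided by Bongartz's criterion (\cite{Bo84}), which can be checked in polynomial time (\cite{FP86}).

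Over a perfect field one can apply this criterion after extending scalars (\cite{JL82}). This fails over an imperfect field. For instance, the field $\mathbb F_p(x,y)$, viewed as an algebra over $\mathbb F_p(x^p,y^p)$, becomes of infinite type over the algebraic closure. An algebra over $\mathbb Z/p^n$ need not contain a field at all. For general artin algebras it is known which finite translation quivers are Auslander-Reiten quivers (\cite{IT84b,Br86,Iy05}). However, we know of no earlier combinatorial criterion which tells whether a given artin algebra is of finite type.

In this text we obtain such a criterion. Call two artin algebras $A$ and $B$ \emph{ideal-equivalent} if there is an isomorphism $\varphi$ between their lattices of two-sided ideals such that, for all ideals $I,I'$ of $A$:
\begin{enumerate}
\item $\varphi(II')=\varphi(I)\varphi(I')$,
\item $I$ and $\varphi(I)$ have the same length as left modules, and the same length as right modules.
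\end{enumerate}
No relation is assumed between the centres of $A$ and $B$, nor between their residue division rings. Our main theorem is the following.

\begin{Thm}\label{thm1}
Let $A$ and $B$ be basic artin algebras, with $A$ of finite representation type. The following conditions are equivalent:
\begin{enumerate}[(a)]
\item $A$ and $B$ are ideal-equivalent.
\item $B$ is of finite representation type, and $\Gamma(\md A)$ and $\Gamma(\md B)$ are isomorphic as valued translation quivers.
\end{enumerate}
\end{Thm}

Thus the characteristic, inseparability and the non-commutativity of residue rings affect finite type only through the ideal lattice. The degrees which occur in the criterion of \cite{CLT11} also depend only on that lattice (\ref{cor:degrees}).

The theorem allows us to replace an algebra by a convenient model. In \ref{defn:R} we state three elementary conditions (R1), (R2), (R3) on the ideals of $A$. When they hold we construct a finite ray category $\hP(A)$, whose number of non-zero morphisms is the length of $A$ over its centre.

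\begin{Thm}\label{thm2}
A basic connected artin algebra $A$ is of finite representation type if and only if it satisfies \textup{(R1), (R2), (R3)} and the ray category $\hP(A)$ is of finite representation type.
\end{Thm}

Hence Bongartz's criterion applies to every artin algebra, and finite type can be decided in polynomial time (\ref{cor:algorithm}).

For algebras over algebraically closed fields both theorems follow from the works cited above. Our proof of Theorem~\ref{thm1} uses neither multiplicative bases nor the list of critical algebras. It has three steps. First, the powers of $\rad$ filter $A$, and the indecomposable graded modules over the associated graded algebra carry a length function, like the vertices of the generic covering of \cite{CLT11}. This graded algebra is the standard form of \cite{BG82,IT84a}, recently used for another purpose in \cite{CG26}. Second, we transport the filtration to $B$ by means of $\varphi$, and compare the two graded algebras by knitting. Third, the length function forces all the obstructions to lifting modules and morphisms from $\gr B$ to $B$ to vanish.

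Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:levelled} contains the first and third steps, and Section~\ref{sec:compare} contains the second one. Theorem~\ref{thm1} is proved in Section~\ref{sec:finite} and Theorem~\ref{thm2} in Section~\ref{sec:ray}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations on modules}

We refer to \cite{ARS95} for Auslander-Reiten theory. Let $A$ be a basic connected artin algebra. Its centre is local. We write $\kk$ for the residue field of the centre and $\ell$ for the length over the centre. We fix a complete set $e_1,\ldots,e_n$ of primitive orthogonal idempotents, and set
\[
J_i=\rad(e_iAe_i),\qquad D_i=e_iAe_i/J_i,\qquad f_i=\dim_\kk D_i .
\]
The corresponding projective, injective and simple modules are $P_i=e_iA$, $I_i$ and $S_i$. Note that $\ell(I_i)=\ell(Ae_i)$. For $X$ indecomposable, $f(X)$ is the dimension over $\kk$ of $\End X/\rad\End X$. We use the same notation for algebras over a given field $\kk$, connected or not.

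Minimal right (or left) almost split morphisms are called \emph{sink} (or \emph{source}) morphisms. Let $m(Y,X)$ be the multiplicity of $Y$ in the domain of the sink morphism of $X$. Then $m(Y,X)f(Y)/f(X)$ is the multiplicity of $X$ in the codomain of the source morphism of $Y$. These two numbers form the valuation of the arrow $Y\to X$ of $\Gamma(\md A)$. Recall that $f(\tau X)=f(X)$ for $X$ non-projective. We set $\tau X=0$ for $X$ projective, and
\[
\cG_d(X,Y)=\rad^d(X,Y)/\rad^{d+1}(X,Y),\qquad \cG(X,Y)=\bigoplus_{d\geqslant0}\cG_d(X,Y).
\]
The following result is due to Igusa and Todorov (\cite{IT84a}, see also \cite{Iy05}).

\begin{prop}\label{prop:IT}
Let $E\to X$ be the sink morphism of an indecomposable module $X$. For every module $Z$ and every $d\geqslant1$, the induced sequence
\[
0\to\cG_{d-2}(Z,\tau X)\to\cG_{d-1}(Z,E)\to\cG_d(Z,X)\to0
\]
is exact, where $\cG_{-1}=0$. The dual statement holds for source morphisms.
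\end{prop}

We need two more classical facts. The first is due to Auslander.

\begin{lem}\label{lem:auslander}
Let $M$ be a generator-cogenerator of $\md A$ such that $\End M$ has global dimension at most $2$. Then every indecomposable module is a direct summand of $M$.
\end{lem}
\begin{proof}
An injective copresentation of a module $X$ shows that $\Hom(M,X)$ is the kernel of a morphism between projective $\End M$-modules. So it is projective. Since $\Hom(M,-)$ is fully faithful, $X$ is a direct sum of summands of $M$.
\end{proof}

An indecomposable module is \emph{directing} if it lies on no cycle of non-zero non-isomorphisms between indecomposables. The \emph{dimension vector} of a module lists the multiplicities of its composition factors. The next argument comes from \cite{AR85}.

\begin{lem}\label{lem:directing}
Let $X,Z$ be indecomposable modules with proportional dimension vectors. If $X$ is directing, then $Z\simeq X$.
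\end{lem}
\begin{proof}
Let $Q_1\to Q_0\to X$ be a minimal projective presentation. For every module $W$ we have
\[
\ell\Hom(X,W)-\ell\Hom(W,\tau X)=\ell\Hom(Q_0,W)-\ell\Hom(Q_1,W).
\]
This is a linear function of the dimension vector of $W$. It is positive for $W=X$ because $\Hom(X,\tau X)=0$. So it is positive for $W=Z$, whence $\Hom(X,Z)\neq0$. Dually $\Hom(Z,X)\neq0$. Since $X$ is directing, $Z\simeq X$.
\end{proof}

\subsection{Graded and filtered modules}\label{ss:filtered}

A \emph{graded algebra} means a finite dimensional algebra $G=\bigoplus_{d\geqslant0}G_d$ over a field, such that $G_0$ is a product of division rings. We write $\md^{\mathbb Z}G$ for the category of finitely generated graded modules with morphisms of degree $0$. The shift is given by $N\sh d_p=N_{p+d}$. The groups $\Ext^i_G(N,N')$ are graded, and $\Ext^i_G(N,N')_d$ is the extension group of $N$ by $N'\sh d$ in $\md^{\mathbb Z}G$.

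Filtrations $(F^pL)_{p\in\mathbb Z}$ are decreasing, with $F^pL=L$ for $p\ll0$ and $F^pL=0$ for $p\gg0$. The class in $\gr_pL$ of an element of $F^pL$ is its \emph{symbol} of degree $p$. Subgroups and quotients have the induced filtrations. Let $u\colon L\to L'$ preserve filtrations. Successive approximation gives the following standard facts.
\begin{enumerate}[(i)]
\item If $\gr u$ is onto, then $u(F^pL)=F^pL'$ for all $p$, and $\gr\Ker u=\Ker\gr u$.
\item If $\gr u$ is injective, then so is $u$, and $\gr(u(K))=(\gr u)(\gr K)$ for every subgroup $K$ of $L$.
\item If $L''\to L\xrightarrow{u}L'$ is a filtered complex whose associated graded complex is exact, then it is exact, and $\gr\Coker u=\Coker\gr u$.
\end{enumerate}

A filtration of a basic connected artin algebra $B$ is \emph{admissible} if $F^0B=B$, $F^1B=\rad B$ and $F^pB\cdot F^qB\subseteq F^{p+q}B$. Then $\gr B$ is a graded algebra over the residue field of the centre of $B$. For filtered $B$-modules $M,M'$, we let $F^d\Hom_B(M,M')$ consist of the morphisms which send $F^pM$ into $F^{p+d}M'$ for all $p$. The natural map
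\[
\gr\Hom_B(M,M')\to\Hom_{\gr B}(\gr M,\gr M')
\]
is injective. It is bijective when $M$ is \emph{filtered projective}, that is, a direct sum of modules $e_iB$ with shifted filtrations.

\subsection{Ideals and bimodules}

We regard $e_iAe_j$ as a bimodule over $e_iAe_i$ and $e_jAe_j$. The subbimodules of the $e_iAe_j$, with their products, form the stem category of Kupisch (\cite{K65}). They carry the same information as the ideals.

\begin{lem}\label{lem:peirce}
Two basic artin algebras $A,B$ are ideal-equivalent if and only if, for a suitable numbering of the idempotents, there are isomorphisms between the lattices of subbimodules of $e_iAe_j$ and of $e_iBe_j$, for all $i,j$, which preserve products, left lengths and right lengths. Given an ideal-equivalence $\varphi$, these isomorphisms can be chosen to send $e_iIe_j$ to $e_i\varphi(I)e_j$ for every ideal $I$.
\end{lem}
\begin{proof}
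An ideal is a family of subbimodules of the $e_iAe_j$ which is stable under multiplication by all the $e_hAe_l$. Its left (or right) length is the sum of their left (or right) lengths. So the condition is sufficient.

Let $\varphi$ be an ideal-equivalence. The ideals $E_i=Ae_iA$ are the minimal non-zero idempotent ideals, so we may assume that $\varphi(E_i)=Be_iB$. The map $U\mapsto AUA$ is an isomorphism from the lattice of subbimodules of $e_iAe_j$ onto the poset of ideals $I$ such that $I=E_iIE_j$. It preserves products, and it sends $e_iIe_j$ to $E_iIE_j$ for every ideal $I$. This gives the required isomorphisms, and it remains to compare lengths. Let $U/U'$ be a simple subquotient of $e_iAe_j$. A maximal chain of ideals from $AU'A$ to $AUA$ has consecutive terms $I'\subset I$ with $e_iI'e_j=U'$ and $e_iIe_j=U$. The bimodule $I/I'$ is simple and $A$ is basic, so $I/I'=U/U'$. The same holds in $B$, and $\varphi$ preserves the lengths of $I/I'$.
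\end{proof}

In particular an ideal-equivalence matches the blocks of $A$ with those of $B$. If $e_iAe_j\neq0$, then $f_i/f_j$ is the ratio of the right length of $e_iAe_j$ to its left length. Hence, for connected algebras, the families $(f_i)$ of $A$ and of $B$ are proportional.

\section{Levelled algebras}\label{sec:levelled}

\begin{defn}\label{defn:levelled}
Let $\Gamma$ be a finite valued translation quiver. A graded algebra $G$ is \emph{levelled of type $\Gamma$} if there are graded modules $N_a$, indexed by the vertices of $\Gamma$, such that:
\begin{enumerate}[(a)]
\item Every indecomposable graded module is isomorphic to some $N_a\sh d$.
\item $\End_G(N_a)_0$ is a division ring. Moreover $\Hom_G(N_a,N_b)_d=0$ if $d<0$, and also if $d=0$ and $a\neq b$.
\item The sink morphism of $N_b$ in $\md^{\mathbb Z}G$ has domain $\bigoplus_aN_a\sh{-1}^{m_{ab}}$. Its kernel is $N_{\tau b}\sh{-2}$, or $0$ if $b$ is projective. Here $m_{ab}\neq0$ exactly when $\Gamma$ has an arrow $a\to b$, and this arrow has valuation $(m_{ab},\,m_{ab}f(N_a)/f(N_b))$.
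\end{enumerate}
The integer $d$ is called the \emph{level} of $N_a\sh d$.
\end{defn}

Condition (b) says that the level is well defined and that it increases strictly along non-zero non-isomorphisms between indecomposable graded modules. This has the following consequence.

\begin{lem}\label{lem:ext}
If $G$ is levelled, then $\Ext^i_G(N_a,N_b)_d=0$ for all $i\geqslant1$ and $d\geqslant0$.
\end{lem}
\begin{proof}
Let $X,Y$ be indecomposable with $\Ext^i(X,Y)\neq0$ in $\md^{\mathbb Z}G$. We show by induction on $i$ that $Y$ has smaller level than $X$.

Let $0\to Y\to E\to X\to0$ be non-split, and decompose $E$ into indecomposables. For some summand $E'$, both components $Y\to E'$ and $E'\to X$ are non-zero. Otherwise $Y$ would be the sum of the summands which map to zero in $X$. Neither component is invertible, and this settles the case $i=1$.

If $i>1$, then $\Ext^{i-1}(Z,Y)\neq0$ for an indecomposable summand $Z$ of the syzygy of $X$. There are non-zero morphisms $Z\to Q\to X$, with $Q$ an indecomposable summand of the projective cover of $X$. So the level of $Z$ is at most that of $X$, and the induction hypothesis applies.
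\end{proof}

Let $A$ be a basic connected artin algebra of finite representation type. We filter every module $X=\Hom_A(A,X)$ by $F^pX=\rad^p(A,X)$. For $X=A$ this is an admissible filtration, which we call the \emph{depth filtration}. The next proposition is a graded form of a known result (\cite{BG82,IT84a,Iy05}). We include a proof.

\begin{prop}\label{prop:standard}
The algebra $G=\gr A$ is of finite representation type. It is levelled of type $\Gamma(\md A)$, with $N_X=\gr X$, and $\Hom_G(\gr X,\gr Y)=\cG(X,Y)$ for all $X,Y$.
\end{prop}
\begin{proof}
Let $M$ be the direct sum of the indecomposable $A$-modules and let $\Lambda=\cG(M,M)$. Let $\varepsilon\in\Lambda$ be the idempotent given by the summand $A$ of $M$. Then $G=\varepsilon\Lambda\varepsilon$ and $\gr X=\cG(M,X)\varepsilon$. By \ref{prop:IT}, the simple $\Lambda$-module $T_X$ associated with $X$ has a projective resolution
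\begin{equation}
0\to\cG(M,\tau X)\sh{-2}\to\cG(M,E)\sh{-1}\to\cG(M,X)\to T_X\to0 .\tag{$\star$}
\end{equation}
So $\Lambda$ has global dimension at most $2$.

We have $T_X\varepsilon=0$ exactly when $X$ is non-projective. In that case the dual of \ref{prop:IT} shows that $0\to\cG(X,M)\to\cG(E,M)\to\cG(\tau X,M)$ is exact. In other words $\Hom_\Lambda(T_X,\Lambda)=0=\Ext^1_\Lambda(T_X,\Lambda)$. Let $Q,Q'$ be projective $\Lambda$-modules. The kernel and the cokernel of $Q\varepsilon\otimes_G\varepsilon\Lambda\to Q$ are annihilated by $\varepsilon$. Therefore
\[
\Hom_\Lambda(Q,Q')=\Hom_\Lambda(Q\varepsilon\otimes_G\varepsilon\Lambda,Q')=\Hom_G(Q\varepsilon,Q'\varepsilon).
\]
This proves the last assertion, and hence \ref{defn:levelled}, (b).

The simple $G$-modules are the $\gr S_j$, and $\Hom_G(\gr S_j,\gr I_i)$ has dimension $\ell\Hom_A(S_j,I_i)$. So $\gr I_i$ has simple socle, of type $i$. Its dimension is $\ell(Ae_i)=\dim_\kk Ge_i$, so it is injective. Thus $\gr M$ is a generator-cogenerator with endomorphism algebra $\Lambda$, and $G$ is of finite type by \ref{lem:auslander}. If $N$ is a graded $G$-module, then $\Hom_G(\gr M,N)$ is a graded projective $\Lambda$-module. So it is a direct sum of shifts of the $\cG(M,X)$, and multiplying by $\varepsilon$ gives \ref{defn:levelled}, (a). Finally, (c) follows from $(\star)$.
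\end{proof}

We now prove a converse, in which the filtration is arbitrary.

\begin{Thm}\label{thm:lift}
Let $B$ be a basic connected artin algebra with an admissible filtration. If $H=\gr B$ is levelled of type $\Gamma$, then $B$ is of finite representation type and $\Gamma(\md B)\simeq\Gamma$.
\end{Thm}
\begin{proof}
Let the $N_a$ be as in \ref{defn:levelled}. The first two steps are the usual obstruction calculus of deformation theory.

\emph{Lifting modules.} Let $(\overline Q_\bullet,\overline\partial)$ be a graded projective resolution of $N_a$. Choose filtered projective modules $Q_p$ with $\gr Q_p=\overline Q_p$, and morphisms $\partial\colon Q_p\to Q_{p-1}$ in $F^0$ with symbol $\overline\partial$. Then $\partial^2\in F^1$. Suppose that $\partial^2\in F^s$ with $s\geqslant1$. Its symbol $\omega$ of degree $s$ commutes with $\overline\partial$, so it defines an element of $\Ext^2_H(N_a,N_a)_s$. This group is zero by \ref{lem:ext}. Hence $\omega=\overline\partial\,\overline h+\overline h\,\overline\partial$ for some morphisms $\overline h\colon\overline Q_p\to\overline Q_{p-1}$ of degree $s$. Lift $\overline h$ to $h\in F^s$. Since $2s\geqslant s+1$, we get $(\partial-h)^2\in F^{s+1}$. We replace $\partial$ by $\partial-h$ and repeat.

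Each component of $\partial$ is modified only finitely many times, so in the limit $\partial^2=0$. Let $M_a$ be the cokernel of $Q_1\to Q_0$. By \ref{ss:filtered}, (iii), we have $\gr M_a=N_a$.

\emph{Lifting morphisms.} Consider the filtered complex $K^\bullet=\Hom_B(Q_\bullet,M_b)$, with differential $\delta$. Its associated graded complex computes $\Ext^\bullet_H(N_a,N_b)$. Let $\overline u\in\Hom_H(N_a,N_b)_d$ be non-zero, so that $d\geqslant0$. Lift it to $u\in F^dK^0$. Then $\delta u\in F^sK^1$ for some $s>d$. The symbol of $\delta u$ of degree $s$ is a cocycle, hence a coboundary by \ref{lem:ext}. After changing $u$ by an element of $F^sK^0$ we therefore have $\delta u\in F^{s+1}K^1$. After finitely many steps $\delta u=0$. Then $u$ defines a morphism $M_a\to M_b$ with symbol $\overline u$. Thus
\begin{equation}
\gr\Hom_B(M_a,M_b)=\Hom_H(N_a,N_b).\tag{$\star\star$}
\end{equation}
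Let $M=\bigoplus_aM_a$, $N=\bigoplus_aN_a$ and $\Lambda=\End_BM$. Then $F^0\Lambda=\Lambda$, the ideal $F^1\Lambda$ is nilpotent, and $\Lambda/F^1\Lambda=\prod_a\End_H(N_a)_0$. So $F^1\Lambda=\rad\Lambda$. The $M_a$ are therefore indecomposable and pairwise non-isomorphic, and $f(M_a)=f(N_a)$.

\emph{Lifting meshes.} Fix $b$ and set $E=\bigoplus_aM_a^{m_{ab}}$. By $(\star\star)$ the sink morphism of $N_b$ is the symbol of some $g\in F^1\Hom_B(E,M_b)$. The induced map $\Hom_B(M,E)\to F^1\Hom_B(M,M_b)$ is onto on associated graded groups. By \ref{ss:filtered}, (i), it is onto, and the associated graded module of its kernel $K$ is a shift of $\Hom_H(N,N_{\tau b})$. Here $N_{\tau b}$ and $M_{\tau b}$ are zero if $b$ is projective. Lift the inclusion of $N_{\tau b}$, viewed in $\gr K$, to $u\in F^1\Hom_B(M_{\tau b},E)$ with $gu=0$. The map $\Hom_B(M,M_{\tau b})\to K$ induced by $u$ is bijective, because it is so on associated graded groups. We obtain an exact sequence
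\[
0\to\Hom_B(M,M_{\tau b})\to\Hom_B(M,E)\to\rad(M,M_b)\to0 .
\]
Hence $\Lambda$ has global dimension at most $2$.

\emph{Conclusion.} If $N_c$ is simple, then so is $M_c$, and every simple $B$-module arises in this way. Suppose that $N_a$ is a shift of $e_iH$. By $(\star\star)$ the top of $M_a$ is $S_i$. Since $\ell(M_a)=\ell(e_iB)$, we get $M_a\simeq e_iB$. Likewise, if $N_a$ is injective with socle of type $i$, then $M_a$ has socle $S_i$ and $\ell(M_a)=\ell(Be_i)$, so $M_a\simeq I_i$. Thus $M$ is a generator-cogenerator. By \ref{lem:auslander}, the $M_a$ are all the indecomposable $B$-modules. The above exact sequence now shows that $g$ is right almost split with kernel $M_{\tau b}$. It is minimal because $u$ is radical. So $\Gamma(\md B)\simeq\Gamma$.
\end{proof}

\section{Comparison of graded algebras}\label{sec:compare}

A graded algebra $G$ is called \emph{thin} if every $e_iG_pe_j$ is zero or a simple $D_i$-$D_j$-bimodule. The \emph{pattern} of a thin algebra consists of the left and right dimensions of the $e_iG_pe_j$, together with the list of the products $(e_iG_pe_j)(e_jG_qe_l)$ which are non-zero. In this section we show that being levelled depends only on the pattern. We use the knitting procedure, as in \cite{BG82}. The point is that the pattern controls the decomposition of the radicals of the projective modules, whatever the division rings are.

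\begin{prop}\label{prop:compare}
Let $G$ and $H$ be connected thin graded algebras, possibly over different fields, with the same pattern. If $G$ is levelled of type $\Gamma$, then so is $H$.
\end{prop}
\begin{proof}
Since the algebras are connected, there is a constant $c>0$ such that the numbers $f_i$ for $H$ are $c$ times those for $G$. Fix a finite interval of $\mathbb Z$. The graded $G$-modules concentrated in this interval are the modules over a basic finite dimensional algebra $C$. Its primitive idempotents $e_x$ are indexed by the pairs $x=(i,p)$ with $p$ in the interval, and $e_{(i,p)}Ce_{(j,q)}=e_iG_{q-p}e_j$. Define $C'$ in the same way from $H$. The projective modules $P_x$ and $P'_x$ over $C$ and $C'$ have the same dimension vector, and so do the corresponding injective modules. Since $G$ is levelled, $C$ has finitely many indecomposable modules and all of them are directing.

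\emph{Radicals of projectives.} Fix $x$. Consider the graph whose vertices are the $y\neq x$ with $e_xCe_y\neq0$, where $y$ and $z$ are joined if $(e_xCe_y)(e_yCe_z)\neq0$. For each connected component $\gamma$ let $R_\gamma=\bigoplus_{y\in\gamma}e_xCe_y$. These are submodules of $P_x$, and $\rad P_x=\bigoplus_\gamma R_\gamma$.

We claim that $\Delta=\End_C(R_\gamma)$ is a simple ring. It acts on each $R_\gamma e_y=e_xCe_y$, for $y\in\gamma$, and it contains the left multiplications by $e_xCe_x$. So $(\rad\Delta)R_\gamma e_y$ is a proper subbimodule of the simple bimodule $e_xCe_y$, and is therefore zero. Thus $\rad\Delta=0$. A central idempotent of $\Delta$ acts on each $e_xCe_y$ as $0$ or $1$, with the same value at two joined vertices. So it equals $0$ or $1$, which proves the claim.

Therefore $R_\gamma\simeq Y_\gamma^{m_\gamma}$ with $Y_\gamma$ indecomposable. The graph is the same for $C'$. So $\rad P'_x\simeq\bigoplus_\gamma Z_\gamma^{n_\gamma}$ with $Z_\gamma$ indecomposable, and
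\begin{equation}
\text{$Y_\gamma^{m_\gamma}$ and $Z_\gamma^{n_\gamma}$ have the same dimension vector.}\tag{$\dagger$}
\end{equation}

\emph{Knitting.} By induction on the level, we associate with each indecomposable $C$-module $X$ an indecomposable $C'$-module $X'$ such that:
\begin{enumerate}[(1)]
\item $X$ and $X'$ have the same dimension vector, and $f(X')=cf(X)$.
\item If the sink morphism of $X$ has domain $\bigoplus_YY^{m(Y,X)}$, then that of $X'$ has domain $\bigoplus_Y(Y')^{m(Y,X)}$.
\item If $X$ is non-projective, then $\tau(X')=(\tau X)'$.
\end{enumerate}
Here sink morphisms and translates are taken over $C$ and $C'$.

Assume that $Y'$ is constructed for all $Y$ of level smaller than that of $X$. The map $Y\mapsto Y'$ is injective by (1) and \ref{lem:directing}. By (2) the paths of $\Gamma(\md C')$ ending at $Y'$ correspond to those of $\Gamma(\md C)$ ending at $Y$, so their lengths are bounded. Factoring repeatedly through sink morphisms, we see that any non-zero non-isomorphism from an indecomposable module $Z$ to $Y'$ yields a path of positive length from $Z$ to $Y'$ in $\Gamma(\md C')$. In particular $Y'$ is directing. Applying \ref{lem:directing} to $Y$ and to $Y'$, we find that $Y$ is injective if and only if $Y'$ is.

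If $X=P_x$, set $X'=P'_x$. By $(\dagger)$ and \ref{lem:directing} we have $Z_\gamma\simeq(Y_\gamma)'$ and $n_\gamma=m_\gamma$. So (1) and (2) hold.

Suppose that $X$ is non-projective, and let $U=\tau X$. Then $U'$ is not injective. If $U\to Y$ is an arrow, then $Y$ has smaller level than $X$. By (1) and (2) for $U$ and $Y$, there is an arrow $U'\to Y'$ with the same valuation. We claim that every arrow $U'\to Z$ is obtained in this way.
\begin{itemize}
\item[-] If $Z$ is non-projective, then there is an arrow $\tau Z\to U'$. So $\tau Z=V'$ for some arrow $V\to U$. The module $V$ is not injective because $V'$ is not. Hence there is an arrow $U\to\tau^{-1}V$, and $Z=(\tau^{-1}V)'$ by (3).
\item[-] If $Z=P'_x$, then $U'\simeq Z_\gamma$ for some $\gamma$. By $(\dagger)$ and \ref{lem:directing} we get $U\simeq Y_\gamma$. Hence there is an arrow $U\to P_x$.
\end{itemize}
So the almost split sequences starting at $U$ and $U'$ have corresponding middle terms. The module $X'=\tau^{-1}(U')$ then satisfies (1), (2) and (3). This completes the induction.

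The modules $X'$ include all the indecomposable injective $C'$-modules. Every indecomposable $C'$-module has a non-zero morphism to one of these, so it is of the form $X'$. Thus $X\mapsto X'$ is an isomorphism $\Gamma(\md C)\to\Gamma(\md C')$.

\emph{Conclusion.} Let the interval vary. We see that the indecomposable graded modules over $G$ and over $H$ are determined by their graded dimension vectors, and that the same vectors occur for both algebras. The resulting bijection $X\mapsto X'$ commutes with shifts. So the modules $(N_a)'$ satisfy \ref{defn:levelled}, (a). A non-zero non-isomorphism $X'\to Y'$ gives a path of positive length in some $\Gamma(\md C')$, hence in $\Gamma(\md C)$. Then $X$ has smaller level than $Y$, which proves (b). Finally, only finitely many indecomposable graded modules have a non-zero morphism to $N_b$ or to $(N_b)'$. For an interval containing all of them, the sink morphisms of these two modules over $C$ and $C'$ are their sink morphisms in $\md^{\mathbb Z}G$ and $\md^{\mathbb Z}H$. So (c) follows from (1), (2) and (3).
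\end{proof}

\section{Algebras of finite representation type}\label{sec:finite}

We begin with two results on the ideals of an algebra of finite type. In both, $A$ is basic, connected and of finite representation type, and $G=\gr A$ is taken with respect to the depth filtration. The first one adapts an argument of Jans (\cite{J57}).

\begin{lem}\label{lem:thin}
Let $U'\subsetneq U$ be subbimodules of $e_iAe_j$ with $J_iU+UJ_j\subseteq U'$. Then the product of the dimensions of $U/U'$ over $D_i$ and over $D_j$ is at most $3$. Consequently $G$ is thin, and the subbimodules of $e_iAe_j$ are the $F^p(e_iAe_j)$.
\end{lem}
\begin{proof}
After replacing $A$ by a block of $A/AU'A$ we may assume that $U'=0$. If $U\not\subseteq\rad A$, then $i=j$ and $U=D_i$. So assume that $U\subseteq\rad A$ and that the product is at least $4$. By \cite{DR76} the hereditary algebra $\left(\begin{smallmatrix}D_i&U\\0&D_j\end{smallmatrix}\right)$ is then of infinite type. Equivalently, there are infinitely many indecomposable matrices with entries in $U$, up to row operations over $D_i$ and column operations over $D_j$. Such a matrix defines a radical morphism $P_j^b\to P_i^a$. Any isomorphism or idempotent endomorphism of these morphisms induces one of the matrices, because $J_iU=UJ_j=0$. So the morphisms are indecomposable and pairwise non-isomorphic. Those with $a\neq0$ are minimal presentations of pairwise non-isomorphic indecomposable $A$-modules, a contradiction.

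In particular $U/U'$ has dimension one on one side, so it is a simple bimodule. Applied to the radical series of the bimodule $e_iAe_j$, this shows that $e_iAe_j$ is uniserial. Applied to the depth filtration, it shows that $G$ is thin. So the $F^p(e_iAe_j)$ form a composition series of $e_iAe_j$, with repetitions, and there is no other subbimodule.
\end{proof}

Since $G$ is of finite type, the bimodules $e_iGe_j$ are also uniserial. Their subbimodules are therefore the $e_iG_{\geqslant p}e_j$.

A composite of two morphisms may lie in a higher power of the radical than expected. The next proposition shows that this does not affect products of ideals.

\begin{prop}\label{prop:strict}
Let $U\subseteq e_iAe_j$ and $V\subseteq e_jAe_l$ be subbimodules. Then $\gr(UV)=\gr U\cdot\gr V$. Hence $A$ and $G$ are ideal-equivalent.
\end{prop}
\begin{proof}
Clearly $\gr U\cdot\gr V\subseteq\gr(UV)$, so we may assume that $UV\neq0$. Let $\overline u$ be a non-zero homogeneous element of $\gr U$ of least degree, viewed as a morphism $\gr P_j\to\gr P_i$. Its image has simple top, so it is indecomposable. By \ref{prop:standard} there are an indecomposable $A$-module $L$ and morphisms $\alpha\in\rad^s(P_j,L)$ and $\beta\in\rad^t(L,P_i)$ whose symbols satisfy
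\[
\overline u=\overline\beta\,\overline\alpha,\qquad\text{$\overline\alpha$ is onto},\qquad\text{$\overline\beta$ is injective}.
\]
The element $u=\beta\alpha(e_j)$ has symbol $\overline u$, so it generates the bimodule $U$. Write $V=F^q(e_jAe_l)$. By \ref{ss:filtered}, (i), we have $\alpha(V)=(F^{q+s}L)e_l$, so that $\gr(\alpha(V))=\overline\alpha(\gr V)$. Then \ref{ss:filtered}, (ii), gives $\gr(uV)=\overline u\cdot\gr V$.

Let $r$ be the largest integer with $uV\subseteq F^r(e_iAe_l)$. The set $uV$ generates the bimodule $UV$, so $UV=F^r(e_iAe_l)$. On the other hand $\gr U\cdot\gr V$ contains $\gr(uV)$, which is non-zero in degree $r$. Being a subbimodule of $e_iGe_l$, it contains $e_iG_{\geqslant r}e_l=\gr(UV)$. This proves the equality. The last assertion follows from \ref{lem:peirce} and \ref{lem:thin}.
\end{proof}

We can now prove the main theorem.

\begin{ThmOne}
Let $A$ and $B$ be basic artin algebras, with $A$ of finite representation type. The following conditions are equivalent:
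\begin{enumerate}[(a)]
\item $A$ and $B$ are ideal-equivalent.
\item $B$ is of finite representation type, and $\Gamma(\md A)$ and $\Gamma(\md B)$ are isomorphic as valued translation quivers.
\end{enumerate}
\end{ThmOne}
\begin{proof}
Either condition matches the blocks of $A$ with those of $B$. So we may assume that both algebras are connected. Let $\Gamma=\Gamma(\md A)$ and $G=\gr A$.

Let $\varphi$ be an ideal-equivalence, and set $F^pB=\varphi(F^pA)$. This filtration is admissible, since $\varphi$ preserves products and the radical is the largest nilpotent ideal. The product $(e_iG_pe_j)(e_jG_qe_l)$ is zero exactly when
\[
F^p(e_iAe_j)\cdot F^q(e_jAe_l)\subseteq F^{p+q+1}(e_iAe_l),
\]
and similarly for $H=\gr B$. By \ref{lem:peirce} and \ref{lem:thin}, the algebra $H$ is therefore thin, with the same pattern as $G$. Now $G$ is levelled of type $\Gamma$ by \ref{prop:standard}, and so is $H$ by \ref{prop:compare}. Theorem~\ref{thm:lift} then gives (b).

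Conversely, assume (b). By \ref{prop:strict}, each of $A$ and $B$ is ideal-equivalent to the graded algebra of its own depth filtration. The subbimodules $e_iG_{\geqslant p}e_j$, their lengths and their products are determined by the pattern of $G$. So it suffices to show that $\Gamma$ determines this pattern.

The valuation of the connected quiver $\Gamma$ determines all the ratios $f(X)/f(Y)$. For indecomposable $Z,X$ set $h_d(Z,X)=\dim_\kk\cG_d(Z,X)/f(Z)$. Then $h_{-1}=0$, the matrix $h_0$ is the identity, and \ref{prop:IT} gives
\[
h_d(Z,X)=\sum_Ym(Y,X)\,h_{d-1}(Z,Y)-h_{d-2}(Z,\tau X)\qquad(d\geqslant1).
\]
So $\Gamma$ determines all the $h_d(Z,X)$. In particular it determines both dimensions of $e_iG_pe_j=\cG_p(P_j,P_i)$. By \ref{prop:standard} it also determines the graded composition factors of each $\gr X$, hence which of these modules are simple, and hence the graded top of each $\gr X$.

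Write $S_{j,p}$ for the simple graded module of type $j$ in degree $p$. The largest graded quotient of $e_iG$ without the composition factor $S_{j,p}$ is $e_iG/(e_iG_pe_j)G$. Suppose that $e_iG_{p+q}e_l\neq0$. Since $G$ is thin, $(e_iG_pe_j)(e_jG_qe_l)$ is zero if and only if $S_{l,p+q}$ occurs in this quotient. This means that some graded module with top $S_{i,0}$ has $S_{l,p+q}$, but not $S_{j,p}$, as a composition factor. Such a module is a shift of some $\gr X$, so this condition depends only on $\Gamma$.
\end{proof}

We return to the degrees used in \cite{CLT11}. In our notation, the left degree of an irreducible morphism $X\to Y$ is the least $d$ such that the induced map $\cG_d(Z,X)\to\cG_{d+1}(Z,Y)$ is not injective for some $Z$. The right degree is defined dually.

\begin{cor}\label{cor:degrees}
For basic artin algebras of finite representation type, the following are invariant under ideal-equivalence: the nilpotency index of the radical of the module category, the left degrees of the morphisms $I_i\to I_i/S_i$ for $I_i$ non-simple, and the right degrees of the morphisms $\rad P_i\to P_i$ for $P_i$ non-simple.
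\end{cor}
\begin{proof}
By Theorem~\ref{thm1} and its proof, the numbers $h_d(Z,X)$ are invariant. They determine the nilpotency index. Let $r$ be the unique integer with $\cG_r(S_i,I_i)\neq0$. By \ref{prop:standard} and the dual of \ref{prop:IT}, the symbol of $I_i\to I_i/S_i$ is a source morphism of the injective module $\gr I_i$. So its kernel is the socle $(\gr S_i)\sh{-r}$. The induced map on $\cG_d(Z,I_i)$ therefore has kernel $\cG_{d-r}(Z,S_i)$. Hence the left degree is $r$, which is invariant. Right degrees are treated dually.
\end{proof}

\begin{ex}
Let $R$ be a local uniserial artin algebra of length $m$, with radical $\mathfrak m$. Let $(a_{ij})$ and $(b_{ij})$ be square matrices of integers with $0\leqslant a_{ij}\leqslant b_{ij}\leqslant m$ and $a_{ii}=0<b_{ii}$. Assume that $a_{ij}+a_{ji}>0$ for $i\neq j$, and that
\[
a_{ij}+a_{jl}\geqslant a_{il},\qquad a_{ij}+b_{jl}\geqslant b_{il},\qquad b_{ij}+a_{jl}\geqslant b_{il}.
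\]
Then $A=(\mathfrak m^{a_{ij}}/\mathfrak m^{b_{ij}})_{i,j}$ is a basic artin algebra. The incidence algebras of finite posets over $R$ are of this form. The subbimodules of the $e_iAe_j$ are given by powers of $\mathfrak m$, and they multiply by adding exponents. So whether $A$ is of finite type depends only on the two matrices, and so does $\Gamma(\md A)$ when it is finite. The answer is the same for $R=\mathbb Z/p^m$, for $R=\mathbb C[t]/(t^m)$, and for a truncated skew polynomial ring over a division algebra.
\end{ex}

\begin{rem}
Theorem~\ref{thm1} does not extend to artinian rings. By \cite{DRS80,S85} there is a hereditary artinian ring $\left(\begin{smallmatrix}D&U\\0&D'\end{smallmatrix}\right)$ with exactly five indecomposable modules, where $U$ has dimensions $1$ and $2$ over the two division rings. An artin algebra of this form has four indecomposable modules.
\end{rem}

\section{Ray categories}\label{sec:ray}

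Recall from \cite{BGRS85} (see also \cite[2.1]{Bo13a}) that a finite \emph{ray category} is a finite category $\cP$ with zero morphisms and pairwise non-isomorphic objects, such that:
\begin{enumerate}[(i)]
\item Each $\cP(x,x)$ consists of the identity and the powers of one nilpotent morphism.
\item Each $\cP(x,y)$ is cyclic under the action of $\cP(x,x)$ or of $\cP(y,y)$.
\item If $\lambda\mu\kappa=\lambda\nu\kappa\neq0$, then $\mu=\nu$.
\end{enumerate}
For a field $K$, the algebra $K\cP$ has the non-zero morphisms as a basis. One says that $\cP$ is of finite representation type if $K\cP$ is, for $K$ algebraically closed. This does not depend on $K$. Bongartz's criterion states that a connected $\cP$ is of finite type if and only if it contains no infinite zigzag and its universal cover contains no member of the Bongartz-Happel-Vossieck list as a full convex subcategory (\cite{Bo84}, \cite[7.2]{Bo13b}).

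Let $A$ be a basic connected artin algebra. A \emph{ray} of type $(i,j)$ is a non-zero subbimodule $U$ of $e_iAe_j$. We set $U'=J_iU+UJ_j$. For rays $U,V$ of types $(i,j)$ and $(j,l)$ we define
\[
U*V=\begin{cases}UV&\text{if }UV\neq U'V+UV',\\0&\text{otherwise.}\end{cases}
\]

\begin{defn}\label{defn:R}
We consider the following conditions on $A$.
\begin{itemize}
\item[(R1)] For every ray $U$ of type $(i,j)$, the product of the dimensions of $U/U'$ over $D_i$ and over $D_j$ is at most $3$.
\item[(R2)] The rays and the zero bimodules, with the composition $*$, are the morphisms of a ray category $\cP(A)$ with objects $1,\ldots,n$.
\item[(R3)] If $U,V,W$ are rays of types $(i,j)$, $(j,l)$, $(l,h)$ and $f_i=f_l\neq f_j=f_h$, then $U*V*W=0$.
\end{itemize}
\end{defn}

It is enough to check (R1) on the radical series of each $e_iAe_j$, because its non-zero terms are then the only rays. Assume (R1). Then $U/U'$ has dimension $\max(f_i,f_j)$ over $\kk$, and the larger of $f_i,f_j$ is $1$, $2$ or $3$ times the smaller. Moreover:
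\begin{equation}
\text{if $U'\neq0$, then $U'=J_i*U$ or $U'=U*J_j$.}\tag{$\ddagger$}
\end{equation}
Indeed, the rays of type $(i,j)$ form a chain, so we may suppose that $U'=J_iU$. Then $J_i'U+J_iU'=J_iU'\neq U'$.

\begin{prop}\label{prop:necessary}
If $A$ is of finite representation type, then it satisfies \textup{(R1), (R2)} and \textup{(R3)}.
\end{prop}
\begin{proof}
Condition (R1) follows from \ref{lem:thin}. For a ray $U$ of type $(i,j)$, let $d(U)$ be the largest $p$ with $U=F^p(e_iAe_j)$. Set $L_U=e_iG_{d(U)}e_j=U/U'$ and $L_0=0$. By \ref{prop:strict} we have
\[
\gr(UV)=L_UL_V+\gr(U'V+UV'),
\]
and the last term lies in degrees greater than $d(U)+d(V)$. Since $G$ is thin, it follows that $L_UL_V=L_{U*V}$. So $*$ is associative, and $d$ is additive on non-zero composites. A ray is determined by its type and by $d$, which gives (iii). The identities are the $e_iAe_i$, distinct objects are not isomorphic, and (i) follows from $(\ddagger)$.

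To prove (ii), let $U_0\supset U_1\supset\cdots$ be the rays of type $(i,j)$, and suppose that there are at least two. By $(\ddagger)$ and symmetry we may assume that $U_1=U_0*J_j$. We show by induction that $U_s=U_0*J_j^s$. The step from $s$ to $s+1$ is clear if $U_{s+1}=U_s*J_j$. Otherwise $U_{s+1}=J_i*U_s=U_r*J_j^s$, where $U_r=J_i*U_0$ and $r\geqslant1$. Each composition with $J_j$ raises the index by at least one. So $r=1$, and $U_{s+1}=U_0*J_j^{s+1}$. This proves (R2).

Suppose that (R3) fails. After passing to the opposite algebra if necessary, we have $f_i<f_j$. Choose $u\in L_U$, $v\in L_V$ and $w\in L_W$ with $uvw\neq0$. The bimodule $L_{V*W}$ has dimension one on both sides. So for each non-zero $x\in D_j$ there is a non-zero $y\in D_h$ with $xvw=vwy$, and then $uxvw\neq0$. Hence $x\mapsto uxv$ is an injective $\kk$-linear map from $D_j$ to $L_{U*V}$. But $L_{U*V}$ has dimension $f_i<f_j$, a contradiction.
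\end{proof}

Assume that $A$ satisfies (R1), (R2) and (R3). We now define $\hP(A)$. Its objects are the pairs $(i,a)$ with $a\in\mathbb Z/f_i$. Write $(i,a)\sim(j,b)$ if $a\equiv b$ modulo $\gcd(f_i,f_j)$. The non-zero morphisms from $(j,b)$ to $(i,a)$ are the triples $(U,a,b)$, where $U$ is a ray of type $(i,j)$ and $(i,a)\sim(j,b)$. For $V$ of type $(j,l)$ we set
\[
(U,a,b)(V,b,c)=\begin{cases}(U*V,a,c)&\text{if $U*V\neq0$ and $(i,a)\sim(l,c)$,}\\0&\text{otherwise.}\end{cases}
\]
A ray of type $(i,j)$ gives $\max(f_i,f_j)$ triples. So there are $\ell(A)$ non-zero morphisms.

\begin{lem}\label{lem:unfold}
$\hP(A)$ is a ray category.
\end{lem}
\begin{proof}
We check associativity. Consider three composable morphisms, with rays $U,V,W$ and objects $x_1\sim x_2\sim x_3\sim x_4$. Both bracketings are zero unless $U*V*W\neq0$ and $x_1\sim x_4$. In that case it suffices to show that $x_1\sim x_3$ and $x_2\sim x_4$.

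Call $f_i$ the weight of $(i,a)$. Any two of the four underlying indices are joined by a ray, so any two distinct weights differ by a factor $2$ or $3$. Hence the weights take at most two values, and the four residues are congruent modulo the smaller one. Suppose that $x_1\not\sim x_3$. Then there are two values, and $x_1,x_3$ both have the larger weight. Each of $x_2,x_4$ is related to both $x_1$ and $x_3$, so it must have the smaller weight. This contradicts (R3). The same argument gives $x_2\sim x_4$.

Each morphism set of $\hP(A)$ is zero or a copy of a morphism set of $\cP(A)$, with the same action of the endomorphisms. Only the triples $(e_iAe_i,a,a)$ are invertible. So the remaining axioms are inherited from $\cP(A)$.
\end{proof}

\begin{prop}\label{prop:model}
There is a basic finite dimensional $\mathbb F_2$-algebra $A^\flat$ which is ideal-equivalent to $A$ and satisfies $\overline{\mathbb F}_2\otimes_{\mathbb F_2}A^\flat\simeq\overline{\mathbb F}_2\hP(A)$.
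\end{prop}
\begin{proof}
Let $m$ be the least common multiple of the $f_i$, and let $K=\mathbb F_{2^m}$. The formula
\[
\sigma\bigl(\lambda\,(U,a,b)\bigr)=\lambda^2\,(U,a+1,b+1)
\]
defines a semilinear automorphism of $K\hP(A)$ with $\sigma^m=1$. Let $A^\flat$ be its ring of invariants. By Galois descent, $K\otimes A^\flat=K\hP(A)$ and $A^\flat=\bigoplus_UL^\flat_U$, where $K\otimes L^\flat_U$ is the span of the triples $(U,a,b)$. We set $L^\flat_0=0$.

For $U=e_iAe_i$ the ring $L^\flat_U$ is a field with $2^{f_i}$ elements. The other $L^\flat_U$ span a nilpotent ideal. So $A^\flat$ is basic. If $U$ has type $(i,j)$, then $L^\flat_U$ has dimension $\max(f_i,f_j)$ over $\mathbb F_2$. It therefore has the same left and right dimensions as $U/U'$, and it is a simple bimodule. We have $L^\flat_UL^\flat_V\subseteq L^\flat_{U*V}$. If $U*V\neq0$, then this product is non-zero because $(U,0,0)(V,0,0)\neq0$. So in all cases $L^\flat_UL^\flat_V=L^\flat_{U*V}$.

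For a ray $U$, let $U^\flat$ be the sum of the $L^\flat_{U_1}$ over the rays $U_1\subseteq U$. This is a subbimodule, and by $(\ddagger)$ its radical is $(U')^\flat$. So $e_iA^\flat e_j$ is uniserial, and $U\mapsto U^\flat$ is a lattice isomorphism which preserves lengths. By the definition of $*$ and induction on the lengths of $U$ and $V$, the product $UV$ is the largest of the $U_1*V_1$ with $U_1\subseteq U$ and $V_1\subseteq V$. The subbimodule $U^\flat V^\flat$ is the sum of the corresponding $L^\flat_{U_1*V_1}$. Hence $U^\flat V^\flat=(UV)^\flat$, and \ref{lem:peirce} applies.
\end{proof}

\begin{ThmTwo}
A basic connected artin algebra $A$ is of finite representation type if and only if it satisfies \textup{(R1), (R2), (R3)} and the ray category $\hP(A)$ is of finite representation type.
\end{ThmTwo}
\begin{proof}
By \ref{prop:necessary} we may assume the three conditions. Theorem~\ref{thm1}, applied in both directions, shows that $A$ is of finite type if and only if $A^\flat$ is. Finite type is preserved and reflected by separable extensions of the ground field (\cite{JL82}). So $A^\flat$ is of finite type if and only if $\overline{\mathbb F}_2\hP(A)$ is.
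\end{proof}

We finish with two effective consequences. Recall that the \emph{endolength} of a module is its length over its endomorphism ring.

\begin{cor}\label{cor:algorithm}
Let $A$ be a basic connected artin algebra of length $d$ over its centre.
\begin{enumerate}[(a)]
\item Given the $f_i$ and the radical series of the $e_iAe_j$, with the lengths and products of their terms, one can decide in time polynomial in $d$ whether $A$ is of finite representation type.
\item If $A$ is of finite representation type, then every indecomposable $A$-module has endolength less than $2d+1000$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Condition (R1) is read off from the lengths. If it holds, then there are at most $d$ rays. So (R2) and (R3) can be checked, and $\hP(A)$ can be written down, in polynomial time. By \cite{FP86} (see also \cite[7.2]{Bo13b}), the type of a ray category with $d$ non-zero morphisms can be decided in time polynomial in $d$.

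(b) The endolength of an indecomposable module $X$ is
\[
\ell(X)/f(X)=\sum_{i,p}h_p(P_i,X)f_i/f(X),
\]
so it is determined by $\Gamma(\md A)$. We may therefore replace $A$ by $A^\flat$. If the residue field of $\End X$ has $2^g$ elements, then $\overline{\mathbb F}_2\otimes X$ is the direct sum of $g$ conjugate indecomposable modules. The dimension of each of them is the endolength of $X$. Over an algebraically closed field, the indecomposable modules over a basic algebra of finite type and of dimension $d$ have dimension less than $2d+1000$ (\cite[Thm.~1, Cor.~2]{Bo13a}).
\end{proof}

\end{document}
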